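\documentclass[12pt,a4paper]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator\Pol{Pol}
\newcommand{\Row}{\mathsf{Row}}
\newcommand{\Jn}{\mathsf{Join}}
\newcommand{\Mt}{\mathsf{Meet}}
\newcommand{\Zero}{\mathrm{Zero}}
\newcommand{\Succ}{\mathrm{Succ}}
\newcommand{\Conf}{\mathrm{Conf}}
\newcommand{\Eq}{\mathrm{Eq}}
\newcommand{\Full}{\mathrm{Full}}
\newcommand{\Sub}{\mathrm{Sub}}
\newcommand{\Dis}{\mathrm{Dis}}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title{Switchability and Collapsibility Are Undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We show that no algorithm decides whether the polymorphisms of a finite set of
relations on a finite domain have the polynomially generated powers (PGP)
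property, or, equivalently, are switchable. We also show that collapsibility is
$\Sigma^0_2$-complete, which answers a question of Carvalho, Madelaine, and
Martin. Finally, we give a finite set of relations on six elements that is
switchable but not collapsible.
\end{abstract}

\section{Main Results}

A \emph{language} is a finite set $\Gamma$ of relations on a finite set $A$. It
is a language \emph{with constants} if it contains $\{a\}$ for every $a\in A$.
The operations preserving all relations of $\Gamma$ are its
\emph{polymorphisms}, and $\Pol(\Gamma)$ is the algebra on $A$ formed by them.
Generating sets are always taken in the powers of this algebra. The language has
\emph{PGP} if the least size of a generating set of $A^n$ is bounded by a
polynomial in $n$, and it has \emph{EGP} if this size is $2^{\Omega(n)}$.

Two kinds of small generating sets were introduced by Chen \cite{Chen08,Chen11}
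to reduce the Quantified Constraint Satisfaction Problem (QCSP) to the ordinary
one. A language is \emph{$r$-switchable} if every $A^n$ is generated by the
tuples $(a_1,\ldots,a_n)$ such that $a_i\neq a_{i+1}$ for at most $r$ indices
$i$. It is \emph{$p$-collapsible from $B\subseteq A$} if every $A^n$ is generated
by the tuples in which all but at most $p$ entries are equal to the same element
of $B$. We omit $B$ if $B=A$, and we omit $r$ or $p$ if the property holds for
some value of the parameter. These definitions are equivalent to the original
ones in terms of games \cite{CMMZ}. A $p$-collapsible language is $2p$-switchable,
and Zhuk \cite{Zhuk} proved that switchability is equivalent to PGP.

\begin{thm}\label{thmPGP}
Given a counter machine $M$, one can compute a language with constants that is
collapsible from a one-element set if $M$ halts on the input $0$, and has EGP
otherwise.
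\end{thm}

\begin{thm}\label{thmColl}
Given a counter machine $M$, one can compute a switchable language with constants
that, for every $p\ge 1$, is $p$-collapsible if and only if $M$ halts on no input
greater than $p$.
\end{thm}

\begin{cor}\label{corMain}
Consider decision problems whose input is a language with constants.
\begin{enumerate}
\item PGP is $\Sigma^0_1$-complete.
\item For every fixed $p\ge 1$, $p$-collapsibility is $\Pi^0_1$-complete.
\item Collapsibility is $\Sigma^0_2$-complete.
\end{enumerate}
Moreover, neither the least $r$ for a switchable language nor the least $p$ for a
collapsible language is bounded by a computable function of the language.
\end{cor}

Carvalho, Madelaine, and Martin asked whether collapsibility of a given structure
is decidable, and how $p$ depends on the size of the structure
\cite[Question~3]{CMM}. They showed that $p$-collapsibility from a one-element set
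is decidable when $p$ is given. By Theorems~\ref{thmPGP} and~\ref{thmColl},
decidability is lost if either of these two restrictions is dropped.

Chen \cite{Chen11} found a three-element algebra that is switchable and not
collapsible, but it is not of the form $\Pol(\Gamma)$ for a finite $\Gamma$. In
fact, on three elements every switchable language with constants is collapsible
\cite{MZ,CMZ}. The possibility of extending this to larger domains was raised in
\cite[Section~1]{CMMZ}. Theorem~\ref{thmColl} excludes it, and there is also a
small counterexample.

\begin{thm}\label{thmSix}
There exists a language with constants on a six-element set that is switchable,
has a semilattice polymorphism, and is not collapsible.
\end{thm}

The QCSP over this language is solvable in polynomial time by \cite{CMMZ,JCG}.

Our starting point is the idea of \cite{Zhuk} that the growth of generating sets
can be read from single variables of single operations. Let $\alpha$ and $\beta$
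be proper subsets of $A$ with $\alpha\cup\beta=A$. An operation is
\emph{$\alpha\beta$-projective} if it has a variable such that the value lies in
$\alpha$ whenever this variable does, and lies in $\beta$ whenever this variable
does. Let $D_{A,m}$ consist of the tuples in $A^{2m}$ with $a_{2i-1}=a_{2i}$ for
some $i$.

\begin{thm}[{\cite[Theorems 2, 3, 7 and Lemma 4]{Zhuk}}]\label{thmZhuk}
A finite algebra on $A$ either is switchable and has PGP, or has EGP. It has PGP
if and only if $D_{A,m}$ generates $A^{2m}$ for some $m\ge |A|$. If the algebra is
idempotent, then it has EGP if and only if all its operations are
$\alpha\beta$-projective for one pair $\alpha,\beta$.
\end{thm}

For an idempotent algebra given by finitely many operations this is an algorithm.
We build languages in which a polymorphism violating $\alpha\beta$-projectivity
has to contain a halting computation. Counter machines were used in a similar
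role by Mar\'oti \cite{Maroti} for partial near-unanimity terms of algebras given
by operations, and Larrauri \cite{Larrauri} proved undecidability results for
polymorphisms between two different structures. For a single language the
difficulty is that polymorphisms are closed under composition. For instance, the
existence of a near-unanimity polymorphism is decidable \cite{Barto}. We overcome
this difficulty in Lemma~\ref{lemGate}.

\section{Gates and Counter Machines}

A \emph{scheme} consists of the following finite data.
\begin{itemize}
\item A set $D$ containing two distinct elements $0$ and $1$.
\item A list of nonempty relations on $D$, called \emph{guards}, which includes
the unary relation $\Row=\{0,1\}$. Some guards are declared \emph{total}. One
guard $S$ is declared the \emph{selector}, and we reserve a tuple of variables
$\mathbf s$ whose length is the arity of $S$.
\item A set of predicate symbols, different from the guards.
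\item A set of \emph{axioms} of the form
$G_1(\mathbf v_1)\wedge\dots\wedge G_k(\mathbf v_k)\Rightarrow\theta$. Here
$k\ge 0$, the $G_i$ are guards, and $\theta$ is a propositional combination of
atoms $P_1(\mathbf u_1),\ldots,P_m(\mathbf u_m)$, where $m\ge 1$ and the $P_i$ are
predicate symbols. Every argument is a variable or an element of $D$.
\end{itemize}

Fix $N\ge 1$. Elements of $D^N$ are called \emph{words}, and an element of $D$
also denotes the corresponding constant word. We view a tuple of words as a matrix
with these words as rows. For a guard $G$ we identify $G^N$ with the set of
matrices whose $N$ columns belong to $G$.

A \emph{gate} of arity $N$ is an idempotent operation $h\colon D^N\to D$ together
with a set $G^*\subseteq G^N$ for every guard $G$ such that
\begin{itemize}
\item $G^*$ contains every matrix from $G^N$ whose columns are all equal;
\item applying $h$ to the rows of a matrix from $G^*$ gives a tuple from $G$;
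\item $G^*=G^N$ if $G$ is total.
\end{itemize}
A matrix from $S^N\setminus S^*$ is a \emph{fault} of the gate. The gate is
\emph{admissible} if for every fault the predicate symbols can be interpreted on
$D^N$ so that all the axioms hold. Here a guard $G$ is interpreted as $G^*$, the
tuple $\mathbf s$ as the fault, and all other variables are universally quantified
over $D^N$.

Put $X=\{0,1,c\}$. The \emph{trace} of a gate is the operation $X^N\to X$ that
coincides with $h$ on $\Row^*$ and equals $c$ elsewhere. This way of completing a
partial operation was applied to generating sets of powers in \cite{KKS}.

The next lemma is based on the following observation. If a tree of gates has a
fault, then we can go down to a gate where the fault first appears and evaluate
the predicates there. The choice of this gate depends only on the fault, and the
resulting truth values can be carried to the root by a finite algebra.

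\begin{lem}\label{lemGate}
Given a scheme, one can compute a finite set $Y$, an element $e\in Y$, and a
language with constants on $A=X\times Y$ such that every polymorphism acts
componentwise, $F=(F_X,F_Y)$, and the following conditions hold.
\begin{enumerate}
\item For every polymorphism $F$ of arity $N$ there is an admissible gate of arity
$N$ with the following property. If $x\in X^N$, $F_X(x)\neq c$, and
$x'\in\{0,1\}^N$ agrees with $x$ at all entries different from $c$, then
$x'\in\Row^*$ and $h(x')=F_X(x)$.
\item For every admissible gate of arity $N\ge 2$ there is a polymorphism $F$ such
that $F_X$ is the trace of the gate and $F_Y(e,\ldots,e,y,e,\ldots,e)=y$ for every
$y\in Y$ in every position.
\end{enumerate}
\end{lem}

\begin{proof}
Repeating arguments, we may assume that all predicate symbols have the same arity
$w$. Let $C$ be the set of all assignments of truth values to the predicate
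symbols. We use the following sets, called \emph{sorts}: the set $D$, the set
$\widehat G=G\sqcup\{c\}$ for every guard $G$, and
$$K=(S\times D^w)\sqcup C.$$
Note that $\widehat{\Row}=X$. Let $Y$ be the disjoint union of all the other sorts
and a new element $e$.

A relation between sorts gives a relation on $A$: in a coordinate of sort $X$ we
test the first component of an element of $A$, and in any other coordinate we test
the second one. The language consists of the constants, the kernels of the two
projections of $A$, the sorts regarded as unary relations, and the following
relations between sorts.
\begin{itemize}
\item[(R1)] $\{(x,x')\in X^2\mid x=c \text{ or } x=x'\}$.
\item[(R2)] For every guard $G\subseteq D^l$, the relation in
$\widehat G\times D^l$ that consists of all $(g,a_1,\ldots,a_l)$ with $g=c$ or
$g=(a_1,\ldots,a_l)$. If $G$ is total, then we also take the unary relation
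$G\subseteq\widehat G$.
\item[(R3)] $\{(s,(s,\mathbf a))\mid s\in S,\ \mathbf a\in D^w\}
\cup(\{c\}\times C)\subseteq\widehat S\times K$.
\item[(R4)] For every axiom, written as in the definition of a scheme, the relation
in $\widehat G_1\times\dots\times\widehat G_k\times K^m$ that consists of the
tuples $(g_1,\ldots,g_k,y_1,\ldots,y_m)$ of the following three types.
\begin{itemize}
\item[(i)] There is an assignment $\nu$ of elements of $D$ to the variables,
including $\mathbf s$, such that $\nu(\mathbf s)\in S$,
$g_i=\nu(\mathbf v_i)\in G_i$, and $y_i=(\nu(\mathbf s),\nu(\mathbf u_i))$ for
all $i$.
\item[(ii)] Every $g_i$ belongs to $G_i$, every $y_i$ belongs to $C$, and $\theta$
is true when its $i$-th atom gets the value $y_i(P_i)$ for every $i$.
\item[(iii)] Some $g_i$ equals $c$.
\end{itemize}
\end{itemize}
Because of the kernels, the sorts, and the constants, a polymorphism $F$ acts
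componentwise and induces an idempotent operation $F_T$ on every sort $T$.

Let us prove (1). Put $h=F_D$, and let $G^*$ consist of the matrices from $G^N$ on
which $F_{\widehat G}$ is different from $c$. By (R2), on $G^*$ the operation
$F_{\widehat G}$ coincides with $h$ applied to the rows, and $G^*=G^N$ for a total
guard. Together with idempotency this shows that we have a gate. The statement
about $x$ and $x'$ follows from (R1).

Consider a fault with columns $s^1,\ldots,s^N$. For a $w$-tuple of words
$\mathbf Z$ with columns $\mathbf a^1,\ldots,\mathbf a^N$ put
$$\gamma_{\mathbf Z}=F_K\bigl((s^1,\mathbf a^1),\ldots,(s^N,\mathbf a^N)\bigr).$$
By (R3), $\gamma_{\mathbf Z}\in C$. We give $P(\mathbf Z)$ the truth value
$\gamma_{\mathbf Z}(P)$. Assign words to the variables of an axiom so that
$\mathbf s$ is the fault and all premises hold. Each of the $N$ positions gives a
tuple of type (i). The image of these tuples under $F$ belongs to (R4), has no
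$g_i$ equal to $c$, and has all $y_i$ in $C$. Thus it is of type (ii), which means
that $\theta$ holds. So the gate is admissible.

Let us prove (2). For every fault we fix an interpretation satisfying the axioms.
Put $F_D=h$. Let $F_{\widehat G}$ apply $h$ to the rows of a matrix from $G^*$, and
return $c$ on the rest of $\widehat G^N$. If some argument of $F_K$ belongs to $C$,
then $F_K$ returns the first such argument. Otherwise the arguments are the columns
of a pair $(\mathbf s,\mathbf Z)$, where $\mathbf s\in S^N$ and $\mathbf Z$ is a
$w$-tuple of words. If $\mathbf s\in S^*$, then $F_K$ returns
$(h(\mathbf s),h(\mathbf Z))$. If $\mathbf s$ is a fault, then $F_K$ returns the
element of $C$ that lists the truth values of all $P(\mathbf Z)$ in the
interpretation fixed for $\mathbf s$. Finally, if the arguments of $F_Y$ do not all
lie in one sort, then $F_Y$ returns the first argument different from $e$, or $e$
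if there is none.

These operations are idempotent, have the form required in (2), and preserve the
sorts and (R1)--(R3) by their definition. Apply them to $N$ tuples from a relation
(R4), and assume that the result is not of type (iii). Then none of the $N$ tuples
is of type (iii). If some of them is of type (ii), then $y_1,\ldots,y_m$ are copied
from the first such tuple, and the result is of type (ii).

Otherwise the tuples are defined by assignments $\nu_1,\ldots,\nu_N$, which
together form an assignment $\nu$ of words to the variables. Since no $g_i$ in the
result equals $c$, we have $\nu(\mathbf v_i)\in G_i^*$ for every $i$. If
$\nu(\mathbf s)\in S^*$, then the result is the tuple of type (i) defined by
$h\circ\nu$. If $\nu(\mathbf s)$ is a fault, then the axiom holds in its
interpretation, and the result is of type (ii).
\end{proof}

A \emph{counter machine} $M$ has counters numbered $1,\ldots,d$, a finite set of
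states, an initial state $q_0$, and a halting state $q_*$. In each state other than
$q_*$ it performs one instruction. Either it increases a counter and goes to a
given state, or it tests a counter, goes to one state if the counter is zero, and
otherwise decreases it and goes to another state. On the input $t$ the machine
starts with $t$ in the first counter and zeros in the others. If it halts after
$\tau$ steps, then it has no configuration at any later time. Every recursively
enumerable set is, effectively, the set of inputs on which some counter machine
halts \cite{Minsky}.

Both schemes below contain predicate symbols $\Zero$, $\Succ$, and $\Conf_q$ for
every state $q$, of arities $1$, $2$, and $d+1$. For every transition of $M$ from
$q$ to $q'$ that uses the $i$-th counter they contain the \emph{machine axiom}
$$\Conf_q(Z,\mathbf U)\wedge\Succ(Z,Z')\wedge\varphi\ \to\
\Conf_{q'}(Z',\mathbf U').$$
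For a successful zero test, $\mathbf U'=\mathbf U$ and $\varphi$ is $\Zero(U_i)$.
In the other cases $\mathbf U'$ is obtained from $\mathbf U$ by replacing $U_i$
with a new variable $V$, and $\varphi$ is $\Succ(U_i,V)$ for an increase and
$\Succ(V,U_i)$ for a decrease.

Suppose that some words $Z$ are given a size $|Z|\in\{0,1,2,\ldots\}$, and that $H$
is a set of inputs. The \emph{standard interpretation} is defined as follows. An
atom is false if one of its arguments has no size. Otherwise $\Zero(Z)$ means
$|Z|=0$, $\Succ(Z,Z')$ means $|Z'|=|Z|+1$, and $\Conf_q(Z,\mathbf U)$ means that on
some input from $H$ the machine is, after $|Z|$ steps, in the state $q$ with
counters $|U_1|,\ldots,|U_d|$. This interpretation satisfies the machine axioms.

In an arbitrary interpretation we call a sequence of words $W_0,\ldots,W_r$ a
\emph{chain} if $\Zero(W_0)$ holds and $\Succ(W_i,W_{i+1})$ holds for every $i<r$.

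\begin{lem}\label{lemChain}
Suppose the machine axioms hold, $W_0,\ldots,W_r$ is a chain, $t+\tau\le r$, and
$\Conf_{q_0}(W_0,W_t,W_0,\ldots,W_0)$ is true. Suppose that after $\tau$ steps on
the input $t$ the machine is in the state $q$ with counters $a_1,\ldots,a_d$. Then
$\Conf_q(W_\tau,W_{a_1},\ldots,W_{a_d})$ is true.
\end{lem}

\begin{proof}
During the first $\tau$ steps no counter exceeds $t+\tau\le r$. So we can argue by
induction on the number of steps, each time applying the axiom of the transition
taken by the machine.
\end{proof}

\section{Proof of Theorem 1}

Let $D=\{0,1\}$. The guards are $\Row$,
$$\Jn=\{(a,b,\max(a,b))\mid a,b\in D\},\qquad
\Mt=\{(a,b,\min(a,b))\mid a,b\in D\}.$$
The only total guard is $\Mt$. The selector is $\Jn$, and $\mathbf s=(s_1,s_2,s_3)$.
We add predicate symbols $\Eq$ and $\Full$, and we take the machine axioms together
with the following ones.
\begin{itemize}
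\item[(A1)] $\Row(x)\wedge\Jn(Z,x,Z')\Rightarrow
\Eq(Z,Z')\vee\Succ(Z,Z')\vee\Full(Z')$.
\item[(A2)] $\Jn(Z,x,Z')\Rightarrow(\Full(Z)\to\Full(Z'))$.
\item[(A3)] $\neg\Full(s_1)$.
\item[(A4)] $\Eq(Z,Z')\wedge\Zero(Z)\to\Zero(Z')$, and\\
$\Eq(Z,Z')\wedge\Succ(V,Z)\to\Succ(V,Z')$.
\item[(A5)] $\Zero(0)$, and $\Zero(Z)\to\Conf_{q_0}(Z,Z,\ldots,Z)$.
\item[(A6)] $\Row(s_2)\Rightarrow\neg\Conf_q(s_1,\mathbf U)$ for every state $q$.
\end{itemize}
Let $\Gamma$ be the language on $A=X\times Y$ given by Lemma~\ref{lemGate}.

\begin{lem}\label{lemHalts}
Suppose $M$ halts on the input $0$. Then $\Gamma$ is collapsible from $\{(1,e)\}$.
\end{lem}

\begin{proof}
Let $M$ halt after $\tau$ steps, and put $N=\tau+3$. Let $h$ be the minimum of $N$
variables. Let $\Row^*$ consist of the constant word $1$ and all words with at most
one entry $1$. Put $\Mt^*=\Mt^N$, and let $\Jn^*$ consist of all matrices from
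$\Jn^N$ that $h$ sends into $\Jn$. This is a gate. Its faults are the triples
$(s_1,s_2,1)$ such that $\max(s_1,s_2)=1$, $s_1\neq 1$, and $s_2\neq 1$.

For every fault we use the same interpretation. The size of a word is the number of
its entries equal to $1$, and we take the standard interpretation with $H=\{0\}$.
The predicate $\Eq$ is equality, and $\Full(Z)$ means $Z=1$. Axiom (A1) holds by
the choice of $\Row^*$, and (A2)--(A5) are immediate. If $s_2\in\Row^*$, then
$|s_2|\le 1$, and hence $|s_1|=N-1>\tau$. The machine has no configuration at this
time, so (A6) holds. Thus the gate is admissible.

Let $F$ be the polymorphism from Lemma~\ref{lemGate}(2), and put $o=(1,e)$. For
every $j\le N$, every $(a,y)\in A$ has a preimage under $F$ whose $j$-th entry is
$o$. Indeed, choose $j'\neq j$. In the second component we put $y$ at the position
$j'$ and $e$ elsewhere. In the first component we take the word from $\{0,1\}^N$
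whose set of entries $1$ is $\{1,\ldots,N\}$, $\{j\}$, or $\{j,j'\}$, according as
$a$ is $1$, $0$, or $c$.

Consider a tuple from $A^n$ that differs from $o$ in distinct coordinates
$i_1,\ldots,i_N$, and possibly in others. Choose a preimage for each of its entries.
For the entry number $i_j$ we take a preimage with $o$ at the position $j$, and for
an entry equal to $o$ we take $(o,\ldots,o)$. This represents the tuple as the image
of $N$ tuples, each with fewer entries different from $o$. By induction, $\Gamma$ is
$(N-1)$-collapsible from $\{o\}$.
\end{proof}

\begin{lem}\label{lemRuns}
Suppose $M$ does not halt on the input $0$. Then every polymorphism of $\Gamma$ is
$\alpha\beta$-projective for $\alpha=\{0,c\}\times Y$ and $\beta=\{1,c\}\times Y$.
\end{lem}

\begin{proof}
Assume that a polymorphism $F$ is not $\alpha\beta$-projective, and take its gate
from Lemma~\ref{lemGate}(1). Since $h$ is idempotent and preserves $\Mt$, it is the
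minimum of the variables from a nonempty set $J$.

Let $j\in J$. By the assumption, there is $x\in X^N$ such that either
$x(j)\in\{0,c\}$ and $F_X(x)=1$, or $x(j)\in\{1,c\}$ and $F_X(x)=0$. In the first
case we replace every $c$ in $x$ by $0$ and get a word $x'$ with $x'(j)=0$ and
$h(x')=1$, which is impossible. So the second case holds. Replacing every $c$ by
$1$, we get $x'\in\Row^*$ with $x'(j)=1$ and $h(x')=0$.

Let $x_1,\ldots,x_m$ be the words obtained in this way for all $j\in J$. Put $Z_0=0$
and $Z_i=\max(Z_{i-1},x_i)$. Then $h(Z_0)=0$ and $h(Z_m)=1$. If
$(Z_{i-1},x_i,Z_i)\in\Jn^*$, then $h(Z_i)=h(Z_{i-1})$. Hence one of these triples is
a fault. Let $\mathbf s=(Z_l,x_{l+1},Z_{l+1})$ be the first one, and fix an
interpretation that satisfies the axioms for this fault.

By (A2) and (A3), $\Full(Z_i)$ is false for every $i\le l$. So (A1) gives
$\Eq(Z_{i-1},Z_i)$ or $\Succ(Z_{i-1},Z_i)$ for $1\le i\le l$. It follows that each
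of $Z_0,\ldots,Z_l$ is the last word of a chain. For $Z_0$ this is (A5). Given a
chain ending in $Z_{i-1}$, we append $Z_i$ to it in the case of $\Succ$, and we
replace its last word by $Z_i$, using (A4), in the case of $\Eq$.

Thus there is a chain $W_0,\ldots,W_r$ with $W_r=Z_l=s_1$. The machine makes $r$
steps on the input $0$. By (A5) and Lemma~\ref{lemChain} with $t=0$ and $\tau=r$,
some atom $\Conf_q(s_1,\mathbf U)$ is true. Since $s_2=x_{l+1}\in\Row^*$, this
contradicts (A6).
\end{proof}

Lemma~\ref{lemHalts}, Lemma~\ref{lemRuns}, and Theorem~\ref{thmZhuk} together prove
Theorem~\ref{thmPGP}.

\section{Proof of Theorem 2 and Corollary 3}

Adding idle instructions, we may assume that $M$ makes at least five steps on every
input. Let $D=\{\bot,0,1,\top\}$ be the lattice with the least element $\bot$, the
greatest element $\top$, and incomparable $0$ and $1$. We write $a+b$ for the join,
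and we extend the join and the order to words coordinatewise.

The guards are $\Row$ and the graph of $+$, and only the latter is total. So we may
use sums in the axioms, each sum being an abbreviation for a new variable and a new
premise. The selector is $\Row$, and $\mathbf s$ is a single variable $s$. We add
predicate symbols $\Sub$ and $\Dis$, and we take the machine axioms together with
the following ones.
\begin{itemize}
\item[(B1)] $\Sub(Z,x)\wedge\Sub(Z',x)\to\Sub(Z+Z',x)$.
\item[(B2)] $\Row(x)\Rightarrow\neg\Sub(Z+s,x)$.
\item[(B3)] $\Row(x_1)\wedge\dots\wedge\Row(x_4)\Rightarrow
\bigvee_{i<j}\bigl(\Sub(x_j,x_i)\vee\Dis(x_i,x_j)\bigr)$.
\item[(B4)] $\Dis(Z,Z')\to\Dis(Z',Z)\wedge\Dis(\bot,Z)$.
\item[(B5)] $\Dis(Z,Z')\wedge\Dis(Z,Z'')\to\Dis(Z,Z'+Z'')$.
\item[(B6)] $\Zero(\bot)$, and $\Row(x)\Rightarrow(\Dis(Z,x)\to\Succ(Z,Z+x))$.
\item[(B7)] $\Dis(Z+s,Z'+s)\to\Conf_{q_0}(\bot,Z+s,\bot,\ldots,\bot)$.
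\item[(B8)] $\neg\Conf_{q_*}(Z,\mathbf U)$.
\end{itemize}
Let $\Delta$ be the language on $A=X\times Y$ given by Lemma~\ref{lemGate}.

For $n\ge 2$ and $p\ge 1$ let $\mathcal J_{n,p}$ be the set of all nonempty
$J\subseteq\{1,\ldots,2n\}$ with at most $p$ elements. We consider words whose
positions are indexed by $\mathcal J_{n,p}$. Define a word $b$ by $b(J)=1$ if
$J=\{i\}$ with $i>n$, and $b(J)=0$ otherwise. For $n=2$ and $p=1$ the trace of the
gate in the next proof is a version of the operation of Chen \cite{Chen11}.

\begin{lem}\label{lemWide}
Suppose $n\ge 2$, $p\ge 1$, and $M$ does not halt within $2n$ steps on any input
greater than $p$. Then $\Delta$ has a polymorphism $F$ with variables indexed by
$\mathcal J_{n,p}$ and with the following property. For every $i\le n$, every element
of $A$ has a preimage under $F$ whose entry at $J$ is $(b(J),e)$ whenever
$J\cap\{i,n+i\}=\varnothing$.
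\end{lem}

\begin{proof}
For $1\le i\le 2n$ let $b_i$ be obtained from $b$ by exchanging $0$ and $1$ at all
positions $J$ containing $i$. Put $\Row^*=\{0,1,b_1,\ldots,b_{2n}\}$, and note that
$b\notin\Row^*$. Put $h(Z)=h_1(Z)+h_0(Z)$, where
\begin{align*}
h_1(Z)&=\begin{cases}1,&\text{if $Z(\{i\})\in\{1,\top\}$ for some $i\le n$,}\\
\bot,&\text{otherwise,}\end{cases}\\
h_0(Z)&=\begin{cases}0,&\text{if $Z(\{i\})\in\{0,\top\}$ for some $i>n$,}\\
\bot,&\text{otherwise.}\end{cases}
\end{align*}
The operation $h$ is idempotent and preserves $+$. Also $h(b_i)=1$ for $i\le n$ and
$h(b_i)=0$ for $i>n$. So we have a gate. Let us check that it is admissible.

For $I\subseteq\{1,\ldots,2n\}$ put $b_I=\sum_{i\in I}b_i$, where
$b_\varnothing=\bot$. The word $b_I$ determines $I$, because $i\in I$ if and only if
$b_I(\{i\})\notin\{\bot,b(\{i\})\}$. We give $b_I$ the size $|I|$, leave the other
words without a size, and take the standard interpretation with
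$H=\{t\mid t>p\}$. Let $\Sub(Z,Z')$ mean $Z\le Z'$. Let $\Dis(Z,Z')$ mean that
$Z=b_I$ and $Z'=b_{I'}$ for disjoint $I$ and $I'$.

Consider a fault $s$. Axioms (B1), (B4), and (B5) are immediate. If $s\le x$ and
$x\in\Row^*$, then $s=x$, as both words have only the entries $0$ and $1$. This is
impossible for a fault, which gives (B2). Among four distinct words from $\Row^*$ at
least two are of the form $b_i$, which gives (B3). A word $b_I$ has no entries
$\bot$ and $\top$ only if $|I|=1$, which gives (B6). Axiom (B8) follows from the
assumption on $M$, since no size exceeds $2n$.

To check (B7), suppose $s\le b_I$ and $s\le b_{I'}$ for disjoint $I$ and $I'$. Both
sets are nonempty. If $|I|\le p$, then $I$ is a position, and one of $b_I(I)$ and
$b_{I'}(I)$ is $0$ while the other is $1$. They cannot both be above
$s(I)\in\{0,1\}$. Hence $|I|\in H$, as required.

Take $F$ from Lemma~\ref{lemGate}(2). As a preimage of $(a,y)$ we take in the first
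component $b_i$, $b_{n+i}$, or $b$, according as $a$ is $1$, $0$, or $c$. In the
second component we put $y$ at the position $\{i\}$ and $e$ elsewhere.
\end{proof}

\begin{lem}\label{lemPositive}
The language $\Delta$ is switchable. If $p\ge 1$ and $M$ halts on no input greater
than $p$, then $\Delta$ is $p$-collapsible from $\{(0,e),(1,e)\}$.
\end{lem}

\begin{proof}
Since $M$ makes at least five steps, Lemma~\ref{lemWide} applies with $n=2$ and
$p=1$. Every position $J$ is disjoint from $\{1,3\}$ or from $\{2,4\}$. So $F$
remains surjective when the variable $J$ is fixed to $(b(J),e)$. If $\alpha$ and
$\beta$ are proper subsets covering $A$, then one of them contains this element.
Hence $F$ is not $\alpha\beta$-projective, and $\Delta$ is switchable by
Theorem~\ref{thmZhuk}.

Under the assumption of the second statement Lemma~\ref{lemWide} applies for every
$n\ge 2$. Given $(a_1,\ldots,a_n)\in A^n$, form the matrix whose $i$-th row is the
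preimage of $a_i$ provided for the index $i$. Its column $J$ differs from $(b(J),e)$
in at most $|J|\le p$ entries, and $F$ sends the columns to the given tuple. For
$n=1$ there is nothing to prove.
\end{proof}

\begin{lem}\label{lemNegative}
Suppose $p\ge 1$ and $\Delta$ is $p$-collapsible. Then $M$ halts on no input greater
than $p$.
\end{lem}

\begin{proof}
Assume that $M$ halts on an input $t>p$ after $\tau$ steps. Put $r=2t+\tau$, so that
$r\ge p+2$ and $r\ge 4$. By Ramsey's theorem there is $m\ge r$ such that every
colouring of the pairs of an $m$-element set in three colours has a monochromatic
subset of size $r$.

Consider the tuple in $A^{2m}$ with $m$ entries $(1,e)$ followed by $m$ entries
$(0,e)$. It is the image under a polymorphism $F$ of $N$ tuples, each constant
outside at most $p$ coordinates. Take the gate of $F$ from Lemma~\ref{lemGate}(1).
The first components of these tuples are the columns of a $2m\times N$ matrix over
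$X$. In the $j$-th column all but at most $p$ entries are equal to some $z_j\in X$.
Put $s(j)=z_j$ if $z_j\neq c$ and $s(j)=0$ otherwise, and replace every $c$ in this
column by $s(j)$.

The rows $x_1,\ldots,x_{2m}$ of the new matrix belong to $\Row^*$. We have
$h(x_i)=1$ for $i\le m$ and $h(x_i)=0$ for $i>m$. The $j$-th column differs from
$s(j)$ in at most $p$ entries. Therefore
\begin{equation}\label{cover}
s\le\sum_{i\in I}x_i\qquad\text{whenever } |I|>p.
\end{equation}
Since $h$ preserves $+$, applying (\ref{cover}) to the two halves of the matrix gives
$h(s)\le 1$ and $h(s)\le 0$ in $D$. Hence $h(s)=\bot$, so $s\notin\Row^*$ and $s$ is
a fault. Fix an interpretation that satisfies the axioms for this fault.

For $i<j\le m$ we colour the pair $\{i,j\}$ red if $\Dis(x_i,x_j)$ holds, blue if it
is not red and $\Sub(x_j,x_i)$ holds, and green otherwise. After an order-preserving
renumbering of a monochromatic subset we may assume that it is $\{1,\ldots,r\}$. By
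(B3) it is not green. If it is blue, then (B1) gives $\Sub(Z,x_1)$ for
$Z=x_2+\dots+x_{p+2}$. But $Z=Z+s$ by (\ref{cover}), contrary to (B2). So it is red.

Now (B4) and (B5) give $\Dis(\bot,x_1)$ and
$\Dis\bigl(\sum_{i\in I}x_i,\sum_{i\in I'}x_i\bigr)$ for all disjoint nonempty
$I,I'\subseteq\{1,\ldots,r\}$. Put $W_0=\bot$ and $W_i=x_1+\dots+x_i$. By (B6),
$W_0,\ldots,W_r$ is a chain. By (\ref{cover}), both $W_t$ and
$x_{t+1}+\dots+x_{2t}$ are above $s$, so (B7) gives
$\Conf_{q_0}(W_0,W_t,W_0,\ldots,W_0)$. By Lemma~\ref{lemChain}, some atom
$\Conf_{q_*}(W_\tau,\mathbf U)$ is true, which contradicts (B8).
\end{proof}

Lemma~\ref{lemPositive} and Lemma~\ref{lemNegative} prove Theorem~\ref{thmColl}.

\begin{proof}[Proof of Corollary~\ref{corMain}]
We can decide whether a given nonempty set $T\subseteq A^n$ generates $A^n$ by trying
all polymorphisms of arity $|T|$. Hence PGP is in $\Sigma^0_1$ by
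Theorem~\ref{thmZhuk}, while $p$-collapsibility is in $\Pi^0_1$ and collapsibility is
in $\Sigma^0_2$ by definition. Hardness in (1) follows from Theorem~\ref{thmPGP}.
Hardness in (2) follows from Theorem~\ref{thmColl} applied to machines that begin by
erasing the input. By the same theorem, $\Delta$ is collapsible if and only if $M$
halts on finitely many inputs. Finiteness of a recursively enumerable set is
$\Sigma^0_2$-complete \cite{Soare}, which gives (3).

Suppose we could compute $r$ from a language so that the language is $r$-switchable
whenever it is switchable. Put $m=r+|A|$. A tuple of length $2m$ with
$a_i\neq a_{i+1}$ for at most $r$ indices belongs to $D_{A,m}$. So the language would
have PGP if and only if $D_{A,m}$ generates $A^{2m}$, contrary to (1). A computable
bound on $p$ would put collapsibility in $\Pi^0_1$, contrary to (3).
\end{proof}

\section{An Example on Six Elements}

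Let $L=\{\bot,0,1,c\}$ be the lattice with the least element $\bot$, the greatest
element $c$, and incomparable $0$ and $1$. We again write $+$ for the join. Define an
operation $f$ on $L$ as follows. Put $f(a_1,a_2,a_3,a_4)=c$ if some $a_i$ is $c$ or
the tuple is $(0,0,1,1)$. Otherwise $f(a_1,a_2,a_3,a_4)$ is the join of the set
$$(\{a_1,a_2\}\cap\{1\})\cup(\{a_3,a_4\}\cap\{0\}).$$
The operation $f$ is idempotent, preserves $\{0,1,c\}$, and satisfies
\begin{equation}\label{units}
f(0,y,y,y)=f(y,0,y,y)=f(y,y,1,y)=f(y,y,y,1)=y.
\end{equation}
Let $\rho$ consist of the tuples $(y,y_1,\ldots,y_5)\in L^6$ such that $y=\bot$, or
some $y_i$ equals $c$, or $y\in\{0,1\}$ and at least four of the $y_i$ are equal to
$y$.

\begin{lem}\label{lemRho}
The operations $f$ and $+$ preserve $\rho$.
\end{lem}

\begin{proof}
Let $(y,y_1,\ldots,y_5)$ be the image under $f$ of four tuples from $\rho$. We may
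assume that $y\neq\bot$ and no $y_i$ equals $c$. Then none of the four tuples has $c$
among its last five entries. So each of them either begins with $\bot$, or begins
with an element of $\{0,1\}$ that is repeated in at least four of the last five
entries.

Suppose $y=c$. Then either the first entries form $(0,0,1,1)$, or one of the first
two tuples begins with $1$ and one of the last two begins with $0$. Among the last
five coordinates there is one where every tuple not beginning with $\bot$ repeats its
first entry. In this coordinate the image is $c$, a contradiction.

If $y=1$, then one of the first two tuples begins with $1$. So at least four of the
$y_i$ belong to $\{1,c\}$, and therefore equal $1$. The case $y=0$ is symmetric. For
$+$ the argument is the same, with the value $c$ arising only from $0$ and $1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmSix}]
Put $A=\{(0,0),(1,1)\}\cup(\{c\}\times L)$. This subset of $L^2$ has six elements and
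is closed under $f$ and $+$. We write $a=(a',a'')$ for $a\in A$. The language
consists of the constants and the three relations
$$x'=y'',\qquad y''\neq\bot,\qquad (y'',y_1'',\ldots,y_5'')\in\rho.$$
Both $f$ and $+$ preserve the first two relations, and they preserve the third one by
Lemma~\ref{lemRho}. By (\ref{units}), $f$ remains surjective on $A$ when one of its
first two variables is fixed to $(0,0)$, or one of its last two variables is fixed to
$(1,1)$. Hence $f$ is not $\alpha\beta$-projective for any $\alpha$ and $\beta$, and
the language is switchable by Theorem~\ref{thmZhuk}.

Given $p$, choose $l\ge 1$ with $2^l>p$, and consider the complete $5$-ary tree of
height $l$. Let $R\subseteq A^{5^l}$ consist of the tuples $(x_v)$, indexed by the
leaves, for which the nodes can be labelled by elements of $L$ as follows: every leaf
$v$ has the label $x'_v$, the label of the root is not $\bot$, and the labels of every
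inner node and its children form a tuple from $\rho$. Every element of $L$ is the
second component of an element of $A$. So $R$ is defined from the language by
conjunction and existential quantification, and all polymorphisms preserve it.

Let $(x_v)$ be constant outside at most $p$ coordinates. If some $x'_v$ equals $c$,
we label the path from $v$ to the root by $c$ and the other inner nodes by $\bot$.
Otherwise all but at most $p$ leaves have the same label $a\in\{0,1\}$. Going up the
tree, we label a node by $a$ if at least four of its children are labelled by $a$,
and by $\bot$ otherwise. A node of height $i$ whose label is not $a$ has at least
$2^i$ leaves below it whose labels are not $a$. So the root is labelled by $a$. In
both cases $(x_v)\in R$.

Now put $(0,0)$ at the leaves below the first two children of the root and $(1,1)$ at
the other leaves. In a labelling compatible with $\rho$ no node gets $c$, and a node
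labelled by $0$ or $1$ has a leaf with the same label below it. Hence no four children
of the root have the same label from $\{0,1\}$, and the root has to be labelled by
$\bot$. Thus $R\neq A^{5^l}$, and the language is not $p$-collapsible.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Barto}
L.~Barto, Finitely related algebras in congruence distributive varieties have near
unanimity terms, \emph{Canad. J. Math.} 65 (2013).

\bibitem{CMM}
C.~Carvalho, F.~Madelaine, and B.~Martin, From complexity to algebra and back:
digraph classes, collapsibility and the PGP, \emph{LICS} 2015, arXiv:1501.04558.

\bibitem{CMMZ}
C.~Carvalho, F.~Madelaine, B.~Martin, and D.~Zhuk, The complexity of quantified
constraints: collapsibility, switchability and the algebraic formulation,
arXiv:2106.13154.

\bibitem{CMZ}
C.~Carvalho, B.~Martin, and D.~Zhuk, The complexity of quantified constraints using
the algebraic formulation, \emph{MFCS} 2017, full version arXiv:1701.04086.

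\bibitem{Chen08}
H.~Chen, The complexity of quantified constraint satisfaction: collapsibility, sink
algebras, and the three-element case, \emph{SIAM J. Comput.} 37 (2008).

\bibitem{Chen11}
H.~Chen, Quantified constraint satisfaction and the polynomially generated powers
property, \emph{Algebra Universalis} 65 (2011).

\bibitem{JCG}
P.~Jeavons, D.~Cohen, and M.~Gyssens, Closure properties of constraints,
\emph{J. ACM} 44 (1997).

\bibitem{KKS}
K.~A. Kearnes, E.~W. Kiss, and \'A.~Szendrei, Growth rates of algebras, I: pointed
cube terms, \emph{J. Aust. Math. Soc.} 101 (2016), arXiv:1311.2352.

\bibitem{Larrauri}
A.~Larrauri, Ineffectiveness for search and undecidability of PCSP meta-problems,
\emph{FOCS} 2025.

\bibitem{Maroti}
M.~Mar\'oti, On the (un)decidability of a near-unanimity term, \emph{Algebra
Universalis} 57 (2007).

\bibitem{MZ}
B.~Martin and D.~Zhuk, Switchability and collapsibility of Gap Algebras,
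arXiv:1510.06298.

\bibitem{Minsky}
M.~Minsky, \emph{Computation: Finite and Infinite Machines}, Prentice-Hall, 1967.

\bibitem{Soare}
R.~I. Soare, \emph{Recursively Enumerable Sets and Degrees}, Springer, 1987.

\bibitem{Zhuk}
D.~Zhuk, The size of generating sets of powers, arXiv preprint, April 2015.

\end{thebibliography}

\end{document}
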